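\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Relative Haag Duality for the Free Field:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when free fields of space dimension $d\geq2$, in the vacuum
representation, satisfy Haag duality relative to an ambient region $M$. For the
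scalar field of any mass and any relatively compact region, we reduce the
problem exactly to ordinary Haag duality and to the centre of the algebra of
$M$, which need not be trivial. For diamonds we find a necessary and sufficient
condition on the capacity of the base. It also covers arbitrary unbounded bases
on a hyperplane or on the hyperboloid of the forward light cone, but it breaks
down on surfaces which become light-like. For the electromagnetic field in the
light cone we classify the Lipschitz regions, conical at infinity, which satisfy
duality. The answer depends on $d$ and gives both duality relations for
hypercones in every dimension.
\end{abstract}

\section{Introduction and Motivations}

Haag duality identifies the commutant of a local algebra with the algebra of the
causal complement. For free fields it is classical for double cones and other
diamonds with a regular base \cite{Ara2,LRT,HL}; see \cite{GP} for a recent
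account and \cite{Ver,GS} for other representations. In the approach to the
infrared problem of \cite{Buc,BR} the observables are confined to a forward
light cone $V_+$, so duality has to be formulated inside an ambient region $M$.
Writing $c$ for the causal complement in $M$ and for the commutant in $\RR(M)$,
one has two distinct relations:
\begin{align}
\RR(O^c)^c&=\RR(O), \tag{D}\label{D}\\
\RR(O)^c&=\RR(O^c). \tag{D$'$}\label{Dp}
\end{align}
The sector analysis of Buchholz and Roberts \cite{BR} postulates both for
\emph{hypercones}, the diamonds over convex cones in a hyperboloid of $V_+$.

The closest earlier work, and the strongest known to us on this problem, is that
of Camassa \cite{Cam}. It treats \eqref{D} for double cones with closure in $M$,
for the scalar field and, if $M$ is contractible, for the electromagnetic field.
Relation \eqref{Dp} is derived there for the scalar field and double cones in
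$V_+$, based on a hyperboloid if the mass is zero. For the electromagnetic field
\eqref{D} is also derived for narrow hypercones. That argument uses conformal
covariance, which is available only for $d=3$ \cite{ENR}.

One would like both relations to hold for every causally complete $O$ in every
$M$. This is false, and our aim is to locate the obstructions. Sections
\ref{s:fock} and \ref{s:geom} reduce the question to Cauchy data. In Section
\ref{s:scalar} we consider the scalar field of any mass. For every $M$ and every
relatively compact open $O$, Theorem \ref{t:compact} shows that \eqref{Dp} is
equivalent to ordinary Haag duality for $O$, and \eqref{D} to ordinary duality
together with factoriality of $\RR(M)$. Factoriality is used in \cite{Cam}, as
non-degeneracy of the symplectic form on the completed one-particle space, but is
missing from the statements on double cones. It can fail (Proposition
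\ref{p:examples}), so those statements need it as a hypothesis. Our main result
for the scalar field, Theorem \ref{t:main}, characterizes the diamonds satisfying
duality by a capacity condition, with no regularity assumed. Theorem
\ref{t:null} shows that the restrictions in Theorem \ref{t:main} cannot simply be
dropped: on a surface which becomes light-like, duality can fail although the
boundary of the base has capacity zero. In Section \ref{s:em} we consider the
electromagnetic field, first for relatively compact Lipschitz bases in any $M$
(Theorem \ref{t:emcompact}) and then for unbounded ones in $V_+$ (Theorem
\ref{t:emcone}). We do not obtain a geometric criterion for bases on surfaces
which degenerate, nor for the electromagnetic field on non-Lipschitz bases.

Instead of outer regularity we use cut-offs of the Cauchy data. The potential
theory involved is the classical theory of stable sets \cite[Ch.~11]{AH}; the
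corresponding density problems for Sobolev spaces are studied in \cite{CHM}. The
idea of interpolating between an energy space and its symplectic dual comes from
\cite{Ver}.

\section{Fock Representation}\label{s:fock}

Let $H_0$ be a complex Hilbert space with symplectic form $\sigma$. For a closed
real subspace $V$, let $V'$ be its symplectic complement, so that $V''=V$, and
let $\RR(V)$ be the von Neumann algebra generated on Fock space by the Weyl
operators of $V$.

\begin{thm}[Araki \cite{Ara1}]
The map $V\mapsto\RR(V)$ is injective, $\RR(V)'=\RR(V')$, and
\[
\RR(V_1\vee V_2)=\RR(V_1)\vee\RR(V_2),\qquad
\RR(V_1\cap V_2)=\RR(V_1)\cap\RR(V_2).
\]
\end{thm}

Fix an ambient closed real subspace $H$ and put $V^c=V'\cap H$. The commutant of
$\RR(V)$ in $\RR(H)$ is then $\RR(V^c)$, and the centre of $\RR(H)$ is
\[
\ZZ=\RR(Z),\qquad Z:=H\cap H'.
\]
We do not assume $Z=0$. All our statements on algebras will be proved as
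statements on subspaces.

\section{Geometric Structure of the KG Equation}\label{s:geom}

\subsection{Causal Structure}

Throughout, $d\geq2$ and $M\subset\R^{d+1}$ is non-empty, open and causally
convex. We write $J=J_+\cup J_-$. For an open set $O$, $O'$ is the interior of
its space-like complement and $O^c=O'\cap M$.

Let $\Sigma$ be a smooth space-like Cauchy surface of $M$. It is the graph
$t=h(x)$, with $|\nabla h|<1$, over an open subset of $\R^d$, with which we
identify it. Closures and boundaries of its subsets are taken in $\Sigma$. For an
open $B\subset\Sigma$ put
\[
B^*=\Sigma\setminus\overline B,\qquad C(B)=M\setminus J(\Sigma\setminus B).
\]
The set $C(B)$ is the \emph{diamond} with base $B$, and $C(B)^c=C(B^*)$.

\subsection{One-Particle Space and Cauchy Data}

Let $W^s$ be the real Sobolev space on $\R^d$ with norm
$\|f\|^2=\int(1+|p|)^{2s}|\hat f|^2$. The spaces $W^s_c(\Sigma)$ and
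$W^s_\loc(\Sigma)$ have their usual meaning, and integrals denote duality
pairings where necessary.

Let $m\geq0$, $P=\square+m^2$ and $E=E_+-E_-$, where $E_\pm$ are the retarded and
advanced propagators. Let $\F$ be the completion of $C_c^\infty(\R^d)$ in the
norm $\|(m^2-\Delta)^{1/4}f\|_2$. The one-particle space $H_0$ consists of the
real solutions of $Pu=0$ with time-zero data in $\F\oplus\F^*$, and
$\sigma(u,w)=\int(u\,\partial_tw-w\,\partial_tu)\,dx$. The local space $H(O)$ is
the closure of $EC_c^\infty(O)$, and $\RR(O)=\RR(H(O))$. Thus
\[
H(O)'=\{u\in H_0: u|_O=0\}.
\]
The ambient space is $H(M)$.

The Cauchy data of a smooth solution are
\[
\rho u=(u_0,u_1)=\big(u,\ \partial_tu+\nabla h\cdot\nabla u\big)\big|_\Sigma .
\]
For $f=(f_0,f_1)\in C_c^\infty(\Sigma)^2$ let $Sf$ be the solution on $\R^{d+1}$
with data $f$ and support in $J(\supp f)$. It is $E$ applied to a distribution
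carried by $\supp f$, and
\begin{equation}\label{e:green}
\sigma(Sf,u)=\int(f_0u_1-f_1u_0)\,dx .
\end{equation}
The space $H(B):=H(C(B))$ is the closure of $S(C_c^\infty(B)^2)$ \cite{Dim1}.

\begin{lem}\label{l:data}
The maps $\rho$ and $S$ extend continuously to
\[
\rho:H_0\to W^{1/2}_\loc(\Sigma)\oplus W^{-1/2}_\loc(\Sigma),\qquad
S:W^{1/2}_c(\Sigma)\oplus W^{-1/2}_c(\Sigma)\to H(M).
\]
\end{lem}

\begin{proof}
The claim is local on $\Sigma$. Let $\chi$ be a test function supported in a ball
on which $h$ agrees with a smooth function on $\R^d$ of slope less than $1$,
constant outside a compact set. The energy estimate between the graph of that
function and $\{t=0\}$ shows that $\chi\rho$ and $S\chi$ are bounded on
$W^1\oplus W^0$. By \eqref{e:green} they are symplectic transposes of each other.
So they are bounded on $W^0\oplus W^{-1}$ and, by interpolation, on
$W^{1/2}\oplus W^{-1/2}$. This settles the case $m>0$. For $m=0$, finite
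propagation speed reduces us to time-zero data in a fixed compact set. There the
norms of $\F\oplus\F^*$ and $W^{1/2}\oplus W^{-1/2}$ are equivalent, because
$d\geq2$.
\end{proof}

Consequently $\rho Sf=f$, formula \eqref{e:green} remains valid, and
\[
H(B)'=\{u\in H_0:\rho u=0\text{ on }B\}.
\]
For $\chi\in C_c^\infty(\Sigma)$ the \emph{cut-off operator} $T_\chi=S\chi\rho$
is bounded on $H_0$, has range in $H(M)$ and annihilates $H(M)'$.

\subsection{Cut-Offs in the Light Cone}\label{ss:cone}

Let $M=V_+$ and let $\Sigma$ be a hyperboloid. With a suitable unit of length,
$h=\sqrt{1+r^2}$, where $x=r\theta$ and $\theta\in\Sp$, the unit sphere of
$\R^d$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. Put
\[
\chi_n=\zeta(n^{-1}\log r),\qquad T_n=T_{\chi_n},\qquad
N_u(r)=r^{(d-1)/2}\|u_0(r\,\cdot)\|_{L^2(\Sp)} .
\]

\begin{prop}\label{p:cone}
For every $m\geq0$ and $u\in H(V_+)$ we have $T_nu\to u$. If $m=0$, then
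\begin{align}
\int_1^\infty N_u^2\,\frac{dr}r&<\infty &&(u\in H(V_+)),\label{e:H1}\\
\int_R^{2R}N_u^2\,\frac{dr}r&\leq C\|u\|^2\log R &&(u\in H_0,\ R\geq2).\label{e:H2}
\end{align}
\end{prop}

\begin{proof}
For $f$ with compact support $T_nSf=Sf$ eventually. For the first claim it
therefore suffices to bound the $T_n$ uniformly on $H(V_+)$.

Let $m>0$. Twice the energy flux of $u$ through $\Sigma$ is
\[
\int\Big(|\nabla u_0|^2+m^2u_0^2+(1+r^2)(u_1-\nabla h\cdot\nabla u_0)^2\Big)dx .
\]
The flux is at most the total energy, with equality for $u=Sf$. Multiplying the
data by $\chi_n$ produces error terms bounded by
$C\int(1+r^2)|\nabla\chi_n|^2u_0^2\leq C'\int u_0^2$. Hence the $T_n$ are
uniformly bounded on $W^1\oplus W^0$. Since $\sigma(T_nu,w)=\sigma(u,T_nw)$, they
are uniformly bounded on $W^0\oplus W^{-1}$ and, by interpolation, on $H_0$.

Let $m=0$. A conformal map sends $V_+$ to the unit double cone, and $\Sigma$ to
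the unit ball by $y=x/(1+h)$. The two-point function is conformally covariant, so
the two one-particle spaces are isometrically and symplectically isomorphic
\cite{HL}. Cauchy data transform pointwise, with
$\tilde u_0=(1+h)^{(d-1)/2}u_0$, so $T_n$ is still multiplication by $\chi_n$.
Put $\delta=1-|y|$. For $r\geq1$ we have $\delta\asymp1/r$ and
$|d\delta|/\delta\asymp dr/r$. Therefore
$|d\chi_n/d\delta|\leq C/(\delta|\log\delta|)$, and $\chi_n=1$ for
$\delta\geq1/2$.

Extend $\chi_n$ to $\R^d\times\R$ as the same function of the distance $\delta$
from $\Sp\times\{0\}$. This sphere has codimension two, and the planar Hardy
inequality in the normal variables gives
\[
\int_{\delta<1/2}\frac{G^2}{\delta^2\log^2\delta}\leq C\|G\|^2_{W^1(\R^{d+1})}.
\]
So the extended functions are uniformly bounded multipliers of $W^1(\R^{d+1})$.
Their restrictions are uniformly bounded multipliers of the trace space $W^{1/2}$
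and of its dual. On data supported in the ball they act as $\chi_n$, which gives
the required bound.

If $u\in H(V_+)$, then $\tilde u_0\in W^{1/2}$ vanishes outside the ball. In the
double integral $\iint|\tilde u_0(y)-\tilde u_0(z)|^2|y-z|^{-d-1}$, the part
$|y|<1<|z|$ dominates $c\int\tilde u_0^2/\delta$. This is \eqref{e:H1}.

If $u\in H_0$, transport the functional $\sigma(\cdot,u)$ on $H(V_+)$ to the
double cone and extend it by Hahn--Banach. This shows that $\tilde u_0$ is the
restriction to the ball of some $g\in W^{1/2}$ with $\|g\|\leq C\|u\|$. For
$k\in W^{1/2}(\R)$, splitting at frequency $R$ gives
\[
\int_{|s|<C/R}k^2\leq C'R^{-1}\log R\;\|k\|^2_{W^{1/2}} .
\]
Applying this to $g$ in the radial variable yields \eqref{e:H2}.
\end{proof}

\section{Scalar Free Field}\label{s:scalar}

\subsection{Duality for Relatively Compact Regions}

\begin{thm}\label{t:compact}
Let $m\geq0$, let $M$ be arbitrary, and let $O$ be any open set with compact
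closure in $M$. Then
\[
\RR(O^c)=\RR(O')\cap\RR(M),\qquad \RR(O^c)^c=\RR(O')'\vee\ZZ .
\]
Relation \eqref{Dp} holds if and only if $\RR(O)'=\RR(O')$. Relation \eqref{D}
holds if and only if $\RR(O)'=\RR(O')$ and $\RR(M)$ is a factor.
\end{thm}

In particular \eqref{Dp} holds for all double cones with closure in $M$, for every
mass and every $M$.

\begin{proof}
Put $K=\overline O$, so that $O'$ is the complement of $J(K)$. Let
$w\in H(O^c)'$. Then $\rho w$ is supported in the compact set $J(K)\cap\Sigma$.
Hence $w^\circ:=S\rho w\in H(M)$ and $w-w^\circ\in H(M)'$. We show that $w^\circ$
vanishes on $O'$, by a standard splitting (cf.\ \cite{FV}).

The compact set $\hat K=J_+(K)\cap J_-(K)$ lies in $M$. Let $N$ be an open
neighbourhood of $\hat K$ with compact closure in $M$. Choose a smooth
$\vartheta$ equal to $1$ near $J_+(K)\setminus N$ and to $0$ near
$J_-(K)\setminus N$. On $M$, the distribution $f=P(\vartheta w)$ is supported in
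$\overline N$. By their supports, $\vartheta w=E_+f$ and $(\vartheta-1)w=E_-f$
on $M$, so $Ef=w=w^\circ$ there.

If $g$ has compact support in $M$ and $Eg=0$ on $M$, then $E_+g|_M=E_-g|_M$ has
compact support and is mapped to $g$ by $P$. Hence $Eg=0$ everywhere. It follows
that $w^\circ=Ef$ on $\R^{d+1}$. Shrinking $N$, we get
$\supp w^\circ\subset J(\hat K)=J(K)$, as claimed.

If $w\in H(O')'$, the identity $w=Ef$ holds on all of $\R^{d+1}$, so $w=w^\circ$.
Take $\chi=1$ near $J(K)\cap\Sigma$. We have proved
\begin{equation}\label{e:split}
H(O^c)'=H(O')'+H(M)',\qquad H(O')'\subset H(M),
\end{equation}
where $T_\chi$ is the identity on the first summand and zero on the second. In
particular the sum is direct.

The symplectic complement of \eqref{e:split} is $H(O^c)=H(O')\cap H(M)$. Its
intersection with $H(M)$ is the direct sum $H(O^c)^c=H(O')'\oplus Z$. Since
$H(O)\subset H(O')'$, this gives the criterion for \eqref{D}. Finally, \eqref{Dp}
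is equivalent to $H(O)\vee H(M)'=H(O^c)'$. By \eqref{e:split} this follows from
$H(O)=H(O')'$, and applying $T_\chi$ gives the converse.
\end{proof}

\subsection{Duality for Diamonds}

The capacity of an open set $G\subset\R^d$ is
\[
\capa G=\inf\{\|f\|^2_{W^{1/2}}: f\geq1\text{ a.e.\ on }G\},
\]
and that of any other set is the infimum over its open neighbourhoods. Sets of
capacity zero are called \emph{polar}. Sets of $\sigma$-finite
$(d-1)$-dimensional Hausdorff measure are polar, and closed sets of dimension
greater than $d-1$ are not \cite[Ch.~5]{AH}.

\begin{defn}
An open set $B\subset\Sigma$ is \emph{stable} if, for every open $G$ with compact
closure in $\Sigma$,
\[
\capa(G\cap B)=\capa(G\cap\overline B),\qquad
\capa(G\setminus\overline B)=\capa(G\setminus B).
\]
\end{defn}

The following is proved in Appendix \ref{a:stable}.

\begin{prop}\label{p:stable}
These conditions are equivalent, each being required for both $s=\pm1/2$:
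\begin{enumerate}
\item[(i)] $B$ is stable;
\item[(ii)] every $f\in W^s_c(\Sigma)$ vanishing on $B^*$ is a $W^s$-limit of
functions in $C_c^\infty(B)$;
\item[(iii)] every $f\in W^s_c(\Sigma)$ vanishing on $B$ is a $W^s$-limit of
functions in $C_c^\infty(B^*)$;
\item[(iv)] $fg=0$ whenever $f\in W^s_\loc(\Sigma)$ vanishes on $B^*$ and
$g\in W^{-s}_\loc(\Sigma)$ vanishes on $B$.
\end{enumerate}
They hold if $\partial B$ is polar, and also if $B$ is locally the region on one
side of the graph of a continuous function.
\end{prop}

\begin{thm}\label{t:main}
Let $m\geq0$, let $B\subset\Sigma$ be any open set and $O=C(B)$. Consider the
statements
\begin{enumerate}
\item[(1)] $B$ is stable;
\item[(2)] $\RR(O^c)^c=\RR(O)\vee\ZZ$;
\item[(3)] $\RR(O)^c=\RR(O^c)\vee\ZZ$.
\end{enumerate}
Each of (2) and (3) implies (1). All three are equivalent in each of the
following cases:
\begin{enumerate}
\item[(a)] $M$ and $\Sigma$ are arbitrary and $\overline B$ is compact;
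\item[(b)] $\Sigma$ is an arbitrary open subset of the hyperplane $t=0$;
\item[(c)] $M=V_+$ and $\Sigma$ is a hyperboloid.
\end{enumerate}
In case (a), $\ZZ$ can be omitted from (3). It is trivial in case (c), and in
case (b) if the boundary of $\Sigma$ in $\R^d$ is polar.
\end{thm}

Thus, in Minkowski space-time, a wedge, a double cone or the light cone, each with
its standard Cauchy surface, \eqref{D} and \eqref{Dp} are both equivalent to
stability of the base, bounded or not.

\begin{proof}
Let $(U,U^\dagger)$ stand for $(B,B^*)$ or $(B^*,B)$. By locality, (2) and (3)
are the two instances of
\begin{equation}\label{e:incl}
H(U^\dagger)^c\subset H(U)\vee Z .
\end{equation}
Assume \eqref{e:incl}, and let $f\in W_c^{1/2}(\Sigma)\oplus W_c^{-1/2}(\Sigma)$
vanish on $U^\dagger$. Then $Sf\in H(U)\vee Z$. Apply the continuous map
$\chi\rho$, with $\chi=1$ near $\supp f$. It annihilates $Z$, so $f$ is a limit of
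test data in $U$. This is (ii) or (iii) of Proposition \ref{p:stable}, so $B$ is
stable.

From now on let $B$ be stable. By Proposition \ref{p:stable} and Lemma
\ref{l:data},
\begin{equation}\label{e:local}
Sf\in H(U)\quad\text{if $f$ has compact support and vanishes on }U^\dagger .
\end{equation}

\emph{Case (a).} If $u\in H(B^*)'$, then $\rho u$ has compact support. So
$S\rho u\in H(B)$ and $u-S\rho u\in H(M)'$. Hence $H(B^*)'=H(B)+H(M)'$.
Intersecting with $H(M)$ gives (2). Taking complements gives $H(B^*)=H(B)^c$.

\emph{Case (c).} If $u\in H(U^\dagger)^c$, then $T_nu\in H(U)$ by
\eqref{e:local}, and $T_nu\to u$ by Proposition \ref{p:cone}. If $u\in Z$, then
$T_nu=0$, so $u=0$.

\emph{Case (b).} Here cut-offs need not converge, and we use truncation. Let
$\F(U)$ and $\F^*(U)$ be the closures of $C_c^\infty(U)$ in $\F$ and $\F^*$, and
let $\mathcal N=\{k\in\F:k|_\Sigma=0\}$.

Suppose that $f\in\F$ vanishes on $U$ and that $f=\lim f_n$, where
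$f_n=\varphi_n+k_n$ with $\varphi_n\in C_c^\infty(\Sigma)$ and
$k_n\in\mathcal N$. Put
\[
g_n=\min(f^+,f_n^+)-\min(f^-,f_n^-).
\]
The double integral expression of the norm shows that $(g_n)$ is bounded in $\F$.
It converges to $f$ in $L^2_\loc$, hence weakly in $\F$. Choose
$\psi_n\in C_c^\infty(\Sigma)$ equal to $1$ near $\supp\varphi_n$. Since
$|g_n|\leq\min(|f|,|f_n|)$, stability gives $\psi_ng_n\in\F(U^\dagger)$. Moreover
$(1-\psi_n)g_n$ belongs to $\mathcal N$, and is zero if $k_n=0$. Therefore
\begin{equation}\label{e:trunc}
f\in\overline{\F(U^\dagger)+\mathcal N},\qquad\text{and}\qquad
f\in\F(U^\dagger)\ \text{ if }f\in\F(\Sigma).
\end{equation}

Now let $(u_0,u_1)\in\F(\Sigma)\oplus\F^*(\Sigma)$ vanish on $U^\dagger$. The
second part of \eqref{e:trunc}, with $U$ and $U^\dagger$ exchanged, gives
$u_0\in\F(U)$. Let $Z_1\subset\F^*$ be the annihilator of
$C_c^\infty(\Sigma)+\mathcal N$, so that $0\oplus Z_1\subset Z$. Any $f\in\F$
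annihilating $\F^*(U)$ and $Z_1$ vanishes on $U$ and lies in the closure of
$C_c^\infty(\Sigma)+\mathcal N$. As $u_1$ annihilates $\F(U^\dagger)$ and
$\mathcal N$, \eqref{e:trunc} gives $\int fu_1=0$. Thus $u_1\in\F^*(U)\vee Z_1$,
which proves \eqref{e:incl}.

Finally, in case (b) the time-zero data of an element of $Z$ are supported on the
boundary of $\Sigma$ in $\R^d$. A closed polar set carries no non-zero element of
$W^{-1/2}$ (Appendix \ref{a:stable}).
\end{proof}

\subsection{Regions for which Duality Fails}

\begin{prop}\label{p:examples}
Consider diamonds of Minkowski space-time with base in $\{t=0\}$.
\begin{enumerate}
\item If $B$ is stable, $\RR(C(B))$ is a factor if and only if $\partial B$ is
polar. There is a contractible, causally complete $M$ in which \eqref{D} fails for
every double cone with closure in $M$.
\item Let $K\subset\R^d$ be compact, nowhere dense and not polar. There is a
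bounded, causally complete diamond violating Haag duality whose base is bounded by
$K$ and countably many spheres.
\end{enumerate}
\end{prop}

\begin{proof}
1. By Theorem \ref{t:main}(b) with $\Sigma=\R^d$, the space $H(B)\cap H(B)'$
consists of all data supported in $\partial B$. It vanishes exactly when
$\partial B$ is polar. Take $B=\{x_d<g(x_1)\}$, where $g$ is continuous and its
graph has Hausdorff dimension greater than $1$. Then $B$ is stable and
$\partial B$ is not polar. Apply Theorem \ref{t:compact} to $M=C(B)$.

2. Choose disjoint closed balls outside $K$ which accumulate exactly on $K$ and
are so small that the sum of their capacities is less than $\capa K$. The union
$B$ of their interiors is the interior of its closure, and
$\capa B<\capa\overline B$. So $B$ is not stable.
\end{proof}

One might still expect duality for every causally complete region whose edge is
polar. The next result, proved in Appendix \ref{a:null}, disproves this.

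\begin{thm}\label{t:null}
For every $d\geq2$ and $m\geq0$ there are an acausal Lipschitz Cauchy surface of
$\R^{d+1}$, smooth and space-like outside the plane $\{t=x_1=0\}$, and a bounded
open subset $B$ of it, with the following properties. The boundary of $B$ has
$\sigma$-finite $(d-1)$-dimensional measure, the Cauchy development $O$ of $B$ is
causally complete, and $\RR(O)'\neq\RR(O')$.

Moreover, in $M=\{|x_1|>|t|\}$ the region $O$ is a diamond with a stable base on a
smooth space-like Cauchy surface, $\RR(M)$ is irreducible, and both \eqref{D} and
\eqref{Dp} fail.
\end{thm}

\section{Free Electromagnetic Field}\label{s:em}

\subsection{Cauchy Data and Local Algebras}

In this section $m=0$. In the radiation gauge the one-particle space is
\[
\K_0=\{(A_1,\dots,A_d)\in H_0^{\,d}:\dv A=0\},
\]
and $\sigma$ is the sum over the components. The Fourier multipliers
$R_i=\partial_i\partial_t^{-1}$ are bounded on $H_0$. A co-closed test $1$-form
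$a$ defines the element $A_i=Ea_i-R_iEa_0$ of $\K_0$. As in \cite{Cam}, $\K(O)$ is
the closed span of these elements for all such $a$ supported in $O$, and
$\RR(O)=\RR(\K(O))$. Smeared Wilson loops in $O$ thus belong to $\RR(O)$. The
ambient space is now $\K(M)$.

The Cauchy data of $w=A\in\K_0$ are the vector fields $\ba_w=A|_\Sigma$ and
\[
(\be_w)_i=\Big(\partial_tA_i+\sum_k\partial_kh\,
(\partial_kA_i-\partial_iA_k)\Big)\Big|_\Sigma .
\]
We have $\dv\be_w=0$. By Lemma \ref{l:data}, $\ba_w\in W^{1/2}_\loc$ and
$\be_w\in W^{-1/2}_\loc$ depend continuously on $w$.

Smooth compactly supported data $f=(\ba,\be)$ with $\dv\be=0$ determine a solution
$\tilde A$ of Maxwell's equations supported in $J(\supp f)$ \cite{Dim2}. Its
radiation gauge representative $Sf\in\K_0$ has data $f$ up to a gradient, and
\begin{equation}\label{e:emgreen}
\sigma(Sf,w)=\int(\ba\cdot\be_w-\ba_w\cdot\be)\,dx .
\end{equation}
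The space $\K(B):=\K(C(B))$ is the closure of the $Sf$ with $\supp f\subset B$.
Indeed, $Ea$ has data of this kind if $\supp a\subset C(B)$. Conversely, $Sf$ comes
from the test form $\pm\delta d(\vartheta\tilde A)$, where $\vartheta$ passes from
$0$ to $1$ in a thin layer around $\Sigma$. By \eqref{e:emgreen} and
mollification, $S$ extends to compactly supported data in
$W^{1/2}\oplus W^{-1/2}$ with $\dv\be=0$, and takes values in $\K(M)$.

We call $B$ \emph{Lipschitz} if it is locally the region on one side of a
Lipschitz graph. Then $B^*$ is Lipschitz and $B^{**}=B$.

\begin{lem}\label{l:gauge}
Let $B$ be Lipschitz. Then $w\in\K(B)'$ if and only if, on $B$, we have $\be_w=0$
and $\ba_w=\nabla\lambda_w$ for some $\lambda_w\in W^{3/2}_\loc(\Sigma)$. For
$u\in\K(B^*)'$ and $w\in\K(B)'$ we have, on all of $\Sigma$,
\begin{equation}\label{e:exact}
\ba_u\cdot\be_w=\nabla\lambda_u\cdot\be_w,\qquad
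\ba_w\cdot\be_u=\nabla\lambda_w\cdot\be_u .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:emgreen} and de Rham's theorem, $w\in\K(B)'$ means that $\be_w=0$ and
$\ba_w=\nabla\lambda$ on $B$ for some distribution $\lambda$. Since $B$ is
Lipschitz, $\lambda$ is locally in $W^{3/2}$ up to $\partial B$ and extends across
it \cite[\S1.4]{Gri}. A partition of unity gives $\lambda_w$. The identities
\eqref{e:exact} follow from Proposition \ref{p:stable}(iv), applied to the
components of $\ba_u-\nabla\lambda_u$ and $\be_w$, and of $\be_u$ and
$\ba_w-\nabla\lambda_w$.
\end{proof}

\subsection{Duality for Relatively Compact Bases}

\begin{thm}\label{t:emcompact}
Let $M$ be arbitrary and $O=C(B)$, with $B$ Lipschitz and $\overline B$ compact.
Then, whatever the topology of $M$ and $B$,
\[
\RR(O)^c=\RR(O^c),\qquad \RR(O^c)^c=\RR(O)\vee\ZZ .
\]
\end{thm}

This includes every double cone with closure in $M$, since its base extends to a
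Cauchy surface \cite{BS}.

\begin{proof}
Let $u\in\K(B^*)'$. The data $f=(\ba_u-\nabla\lambda_u,\be_u)$ are supported in
$\overline B$, and $u-Sf\in\K(M)'$ by \eqref{e:emgreen}. For $w\in\K(B)'$,
\eqref{e:exact} gives
\[
\sigma(Sf,w)=-\int\nabla\lambda_w\cdot\be_u=0,
\]
because $\be_u$ is divergence free and has compact support. So $Sf\in\K(B)$ and
$\K(B^*)'=\K(B)+\K(M)'$. We conclude as in Theorem \ref{t:main}(a).
\end{proof}

\begin{rem}
If $\Sigma\subset\{t=0\}$ has polar boundary in $\R^d$, then $\ZZ$ is trivial,
since that boundary carries no electric or magnetic field in $W^{-1/2}$. In
general it cannot be omitted. For $d\geq3$ take $\Sigma=\{x_d<g(x_1^2+x_2^2)\}$
with $g$ continuous and non-polar boundary. The boundary carries a non-zero,
compactly supported measure $\mu\in W^{-1/2}$, invariant under rotations of
$(x_1,x_2)$. The time-zero data $\ba=0$, $\be=\mu\,(-x_2,x_1,0,\dots,0)$ vanish on
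$\Sigma$ and are the limit of their translates into $\Sigma$. They define an
element of $Z$ which is not in $\K(B)$.
\end{rem}

\subsection{Relative Duality in $V_+$}

We return to the setting of Subsection \ref{ss:cone}.

\begin{defn}
A Lipschitz set $B\subset\Sigma$ is \emph{conical at infinity} if, for some
$r_0$,
\[
B\cap\{r>r_0\}=\{r\theta:r>r_0,\ \theta\in\Theta\},
\]
where $\Theta\subset\Sp$ is open and Lipschitz, possibly empty or the whole
sphere. The components $\Theta_k$ of $\Theta$ are the \emph{ends} of $B$. A
\emph{channel} is a connected component of $B$ with at least two ends.
\end{defn}

The set $B^*$ is then conical at infinity as well.

\begin{thm}\label{t:emcone}
Let $M=V_+$ and $O=C(B)$, with $B$ conical at infinity. For the electromagnetic
field, \eqref{D} holds
\begin{itemize}
\item for $d=2$, always;
\item for $d=3$, if and only if $B^*$ has no channel;
\item for $d\geq4$, if and only if neither $B$ nor $B^*$ has a channel.
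\end{itemize}
The criterion for \eqref{Dp} is obtained by exchanging $B$ and $B^*$. In
particular, for every $d\geq2$, $\RR(V_+)$ is a factor and both relations hold for
all hypercones.
\end{thm}

For the last sentence take $B=\emptyset$, or move the apex of the cone to $r=0$ by
a Lorentz transformation. For $d=3$, a tube joining two opposite narrow cones
satisfies \eqref{D} but not \eqref{Dp}. The obstruction is a Wilson line through a
channel, linked with a 't~Hooft loop. It is an analogue at infinity of the
familiar one for ring-shaped regions \cite{CHMP}.

We first express $\sigma$ as a limit of surface terms, without using conformal
covariance of the Maxwell field. For $w=A\in\K_0$, let $N_w$ now denote the sum of
the functions $N_{A_i}$ and $N_{R_jA_i}$, and put
\[
\varepsilon_w(r,\theta)=r^{d-1}\,\theta\cdot\be_w(r\theta).
\]

\begin{lem}\label{l:surface}
The function $N_w$ satisfies \eqref{e:H2}, and also \eqref{e:H1} if
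$w\in\K(V_+)$. For almost every $r$,
\begin{equation}\label{e:eps}
\|\varepsilon_w(r,\cdot)\|_{W^{-1}(\Sp)}\leq Cr^{(d-3)/2}N_w(r).
\end{equation}
For $u\in\K(V_+)$ and $w\in\K_0$,
\begin{equation}\label{e:limit}
\sigma(u,w)=\lim_n\int\chi_n(\ba_u\cdot\be_w-\ba_w\cdot\be_u)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(V_+)$ and let $f_s$ be its translate by a time $s>0$. Then
$f-f_s=\partial_tg$ with $g\in C_c^\infty(V_+)$, so
$R_i(Ef-Ef_s)=E\partial_ig\in H(V_+)$. As $s\to\infty$, $Ef_s\to0$ weakly. Hence
$R_i$ preserves $H(V_+)$. It follows that $A_i$ and $R_jA_i$ lie in $H(V_+)$ when
$A\in\K(V_+)$, and Proposition \ref{p:cone} gives the first claim.

Let $L_{ij}=x_i\partial_j-x_j\partial_i$. Using that $h$ is radial, that
$\sum_j\partial_jR_j=\partial_t$ and that $\dv A=0$, we find on $\Sigma$
\[
x\cdot\be_w=x\cdot\partial_tA=\sum_{i,j}L_{ij}R_jA_i .
\]
The $L_{ij}$ are tangent to the spheres, which gives \eqref{e:eps}.

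Write $u=A$ and $w=A'$. By Proposition \ref{p:cone},
$\sigma(u,w)=\lim\sum_i\sigma(T_nA_i,A_i')$. Compute this sum by \eqref{e:green}.
For smooth fields it differs from the integral in \eqref{e:limit} by
\[
\int\chi_n\sum_{i,k}\partial_kh\,(\partial_iQ_{ik})|_\Sigma\,dx,\qquad
Q_{ik}=A_iA_k'-A_i'A_k .
\]
As $Q$ is antisymmetric, the derivative can be taken after restriction to
$\Sigma$. The integral then vanishes on integrating by parts, since
$\partial_i(\chi_n\partial_kh)$ is symmetric for radial $\chi_n$ and $h$. The
general case follows by continuity for fixed $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:emcone}]
\emph{Sufficiency.} Let $u\in\K(B^*)^c$ and $w\in\K(B)'$. We must show that
$\sigma(u,w)=0$. By \eqref{e:exact}, \eqref{e:limit} and integration by parts,
\begin{equation}\label{e:surf}
\sigma(u,w)=\lim_n\int\chi_n'(r)\big(\langle\lambda_w,\varepsilon_u\rangle_r
-\langle\lambda_u,\varepsilon_w\rangle_r\big)\,dr ,
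\end{equation}
where $\langle\cdot,\cdot\rangle_r$ is the pairing of $W^1(\Sp)$ with
$W^{-1}(\Sp)$ at radius $r$.

For almost every $r>r_0$, $\varepsilon_u(r,\cdot)$ is supported in
$\overline\Theta$. The ends have disjoint closures, so we can choose
$\tau_k\in C^\infty(\Sp)$ equal to $1$ near $\overline{\Theta_k}$ and to $0$ near
the closures of the other ends. Since $\dv\be_u=0$, the flux
$\Phi_k=\langle\tau_k,\varepsilon_u\rangle_r$ does not depend on $r$. It vanishes
if $\Theta_k$ is the only end of its component of $B$. To see this, test
$\dv\be_u=0$ against a radial cut-off times a function equal to $1$ near the
closure of that component and to $0$ near the others.

By \eqref{e:eps}, $|\Phi_k|\leq Cr^{(d-3)/2}N_u(r)$. So \eqref{e:H1} forces
$\Phi_k=0$ in any case when $d\leq3$. The same arguments apply to the fluxes of $w$
through the ends of $B^*$, except that only \eqref{e:H2} is available. It forces
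them to vanish when $d=2$. Under the conditions of the theorem, therefore, all
these fluxes vanish.

We may consequently subtract from $\lambda_w$ its mean on each $\Theta_k$ without
changing $\langle\lambda_w,\varepsilon_u\rangle_r$. This pairing depends only on
$\lambda_w|_\Theta$: a $W^1$ function vanishing on the Lipschitz set $\Theta$ is a
limit of functions vanishing near $\overline\Theta$. On $\Theta$ we have
$|\nabla_\theta\lambda_w|\leq r|\ba_w|$. The Poincar\'e inequality, the extension
theorem on $\Theta$ and \eqref{e:eps} give
\[
|\langle\lambda_w,\varepsilon_u\rangle_r|
\leq C\,r^{(3-d)/2}N_w(r)\cdot r^{(d-3)/2}N_u(r)=C\,N_u(r)N_w(r).
\]
The other term of \eqref{e:surf} is estimated in the same way on the ends of
$B^*$. Since $|\chi_n'|\leq C/(nr)$, the integral in \eqref{e:surf} is at most
\[
\frac Cn\Big(\int_{e^n}^{e^{2n}}N_u^2\frac{dr}r\Big)^{1/2}
\Big(\int_{e^n}^{e^{2n}}N_w^2\frac{dr}r\Big)^{1/2}.
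\]
The first bracket tends to zero by \eqref{e:H1}. The second is $O(n^2)$ by
\eqref{e:H2}. Hence $\sigma(u,w)=0$.

\emph{Necessity.} Let $d\geq3$, and let $U\in\{B,B^*\}$ have a channel with ends
$\Theta_1$ and $\Theta_2$. Put $\beta=\beta_1-\beta_2$, where
$\beta_k\in C_c^\infty(\Theta_k)$ has integral $1$. There is a smooth divergence
free field $\be$, supported in the channel, with
\[
\be=r^{1-d}\beta(\theta)\,\theta\qquad(r\geq r_1)
\]
for some $r_1>r_0$. Indeed, cut this field off at small $r$. Its divergence then
has integral zero and compact support in the connected channel, so it is the
divergence of a test field there, which we subtract.

Let $\tau_1$ be as above, for the ends of $U$. The test field
$\ba^\circ=-\tau_1(\theta)\nabla\zeta(r/r_1)$ is a gradient on $U$, and
$\int\ba^\circ\cdot\be=1$. Thus $v=S(\ba^\circ,0)\in\K(U)^c$. We claim that there
is $z\in\K_0$, with $z\in\K(V_+)$ if $d\geq4$, such that
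\begin{equation}\label{e:z}
\sigma(S(\ba,\be'),z)=\int\ba\cdot\be\qquad\text{for all test data }(\ba,\be').
\end{equation}
Write $\beta=\dv_\Sp\gamma$ with $\gamma$ a smooth tangent field. For $R\geq r_1$,
\[
\be^R=\zeta(r/R)\,\be-R^{-1}\zeta'(r/R)\,r^{2-d}\gamma(\theta)
\]
is a divergence free test field. It equals $\be$ for $r\leq R$ and is
$O(r^{1-d})$ uniformly in $R$. So for $R'>R$ and $w\in\K_0$,
\[
|\sigma(w,S(0,\be^R-\be^{R'}))|\leq C\int_R^\infty r^{(3-d)/2}N_w(r)\,\frac{dr}r .
\]
If $d\geq4$, \eqref{e:H2} shows that this tends to zero uniformly for
$\|w\|\leq1$. Then $z=\lim S(0,\be^R)$ proves the claim.

If $d=3$, the Maxwell field is conformally covariant \cite{His}. Transport the data
to the unit ball as in Proposition \ref{p:cone}, $\ba$ as a $1$-form and $\be$ as a
vector density. Near the boundary $\be$ becomes $|y|^{-2}\beta\,\theta$. We
continue it by the same expression and close it outside the ball by the formula
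for $\be^R$, obtaining a divergence free test field on $\R^3$. So the right side of
\eqref{e:z} is a bounded functional on $\K(V_+)$, and Hahn--Banach gives $z$.

By \eqref{e:z}, $z\in\K(U^*)'$ and $\sigma(v,z)=1$. If $U=B^*$, then $v$ belongs to
$\K(B^*)^c$ but not to $\K(B)$. If $U=B$ and $d\geq4$, the same is true of $z$. In
both cases \eqref{D} fails.

Finally, \eqref{Dp} for $B$ is \eqref{D} for $B^*$, because $B^{**}=B$.
\end{proof}

\appendix

\section{Stable Sets}\label{a:stable}

We use the following facts on the regular Dirichlet space $W^{1/2}$; see
\cite[Ch.~2]{FOT} and \cite[Chs.~6, 10]{AH}. Here q.e.\ means outside a polar set.
\begin{itemize}
\item Capacity is countably subadditive. Every $f\in W^{1/2}$ has a
quasi-continuous version, that is, one which is continuous on the complement of
open sets of arbitrarily small capacity. We always use this version. If it
vanishes a.e.\ on an open set, it vanishes q.e.\ there.
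\item For every set $X$, $\capa X=\inf\{\|f\|^2:f\geq1\text{ q.e.\ on }X\}$.
\item For open $U$, the closure of $C_c^\infty(U)$ consists of the $f$ vanishing
q.e.\ outside $U$.
\item A closed set is not polar if and only if it carries a non-zero element of
$W^{-1/2}$. This element can be taken to be a positive measure of compact support.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:stable}]
By Hahn--Banach and multiplication by test functions, (iv) for $s$ is equivalent
both to (ii) for $s$ and to (iii) for $-s$. So each of (ii), (iii) and (iv) is
equivalent to the conjunction of (ii) and (iii) for $s=1/2$. By the third fact,
this conjunction is the following statement for the two pairs
$(U,F)=(B,\overline B)$ and $(B^*,\Sigma\setminus B)$:
\begin{center}
$(*)$\quad every $f\in W^{1/2}_c(\Sigma)$ vanishing on $U$ vanishes q.e.\ on $F$.
\end{center}
We show that $(*)$ holds if and only if $\capa(G\cap U)=\capa(G\cap F)$ for all
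relatively compact open $G$.

Assume $(*)$ and let $f\geq1$ on $G\cap U$. For $\varphi\in C_c^\infty(G)$, the
function $\varphi\,(1-f)^+$ lies in $W_c^{1/2}(\Sigma)$ and vanishes on $U$, hence
q.e.\ on $F$. So $f\geq1$ q.e.\ on $G\cap F$, and the two capacities are equal.

Conversely, let $f$ be as in $(*)$, let $G_0$ be a relatively compact open
neighbourhood of its support, and put $Q=G_0\cap\{f\neq0\}$. Then $Q\cap U$ is
polar. By quasi-continuity there is an open $N\subset G_0$ with
$\capa N<\epsilon$ such that $G=Q\cup N$ is open. Hence
\[
\capa(Q\cap F)\leq\capa(G\cap F)=\capa(G\cap U)<\epsilon ,
\]
so $Q\cap F$ is polar.

If $\partial B$ is polar, (i) is immediate. If $B$ is locally bounded by a
continuous graph, (ii) follows by a partition of unity, a small translation into
$B$ and mollification.
\end{proof}

\section{A Base which Becomes Light-Like}\label{a:null}

We prove Theorem \ref{t:null}. The construction uses loops traversed at the rate
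$\log\log(1/|s|)$, which are familiar from the degree theory of $W^{1/2}$ and VMO
maps \cite{BN}.

\emph{The region.} Use the coordinates $\xi=x_1+t$, $\eta=x_1-t$ and
$y\in\R^{d-1}$. Let $\ell$ be a smooth even function on $\R\setminus\{0\}$,
strictly decreasing on $(0,1)$, zero for $|s|\geq1$, and equal to
$\log\log(1/|s|)$ near $0$. Let $\kappa$ be an increasing homeomorphism of $\R$
which is a diffeomorphism off $0$, is the identity outside $(0,1)$, and equals
$s^e$ for small $s>0$. Then
\begin{equation}\label{e:turn}
\ell(\kappa(s))=\ell(s)+1\qquad\text{for small }s>0 .
\end{equation}
The surface $\Sigma_\kappa=\{\eta=\kappa(\xi)\}$ is an acausal Cauchy surface. It
is the graph of a compactly supported $1$-Lipschitz function $h(x_1)$, and it is
smooth and space-like for $\xi\neq0$. Put
\[
I=\bigcup_{k\in\mathbb Z}\Big(\frac k2,\frac k2+\frac14\Big),\qquad
B=\{(\xi,\eta,y)\in\Sigma_\kappa:\eta\neq0,\ \ell(\eta)\in I,\ |y|<1\}.
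\]
The set $B$ is bounded and is the interior of its closure. Its boundary has
$\sigma$-finite $(d-1)$-dimensional measure. Its development $O$ is the complement
of $J(\Sigma_\kappa\setminus B)$, and $O'$ is the complement of $J(\overline B)$.
Thus $O''=O$.

\emph{Two solutions.} Choose smooth $1$-periodic functions $p,q$ with
$p(0)=q(0)=0$, $p'=0$ on $I$, $q'=0$ off $I$, and $\int_0^1pq'=1$. The curve
$(p,q)$ can be taken to run along the four sides of a unit square. The functions
$f=p\circ\ell$ and $g=q\circ\ell$ have compact support. They lie in $W^{1/2}(\R)$,
being traces of radial functions in $W^1(\R^2)$. Put $F=f\circ\kappa$ and
$G=g\circ\kappa$. By \eqref{e:turn}, $F-f$ and $G-g$ are smooth and supported in a
compact subset of $(0,1]$. In particular $F,G\in W^{1/2}(\R)$.

Take a non-zero $\psi\in C_c^\infty(\{|y|<1\})$ and define
\[
X=(F(\xi)-f(\eta))\psi(y),\qquad Y=(G(\xi)-g(\eta))\psi(y).
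\]
The function $PX=(F(\xi)-f(\eta))(m^2-\Delta_y)\psi$ is bounded and has compact
support in every time slab. Put
\[
u=X-E_+(1_{t>h}PX)-E_-(1_{t<h}PX),
\]
and define $w$ from $Y$ in the same way. Then $Pu=Pw=0$. The correction terms have
compactly supported time-zero data in $W^1\oplus W^0$, so $u,w\in H_0$.

Let $\Gamma_f$ be the closed set of points of $\Sigma_\kappa$ with
$\eta\in\supp f'$ and $y\in\supp\psi$, and define $\Gamma_g$ likewise. Suppose that
$X\neq0$ at $(\xi,\eta,y)$. Then some $\eta'\in\supp f'$ lies between $\eta$ and
$\kappa(\xi)$, and $(\kappa^{-1}(\eta'),\eta',y)\in\Gamma_f$ is causally related to
$(\xi,\eta,y)$. So the parts of $\supp X$ above and below $\Sigma_\kappa$ lie in
$J_+(\Gamma_f)$ and $J_-(\Gamma_f)$ respectively. Hence
$\supp u\subset J(\Gamma_f)$, and similarly $\supp w\subset J(\Gamma_g)$. Since
$\Gamma_f\cap B=\emptyset$ and $\Gamma_g\subset\overline B$,
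\[
u\in H(O)',\qquad w\in H(O')'.
\]

\emph{Their symplectic product.} We claim that
\begin{equation}\label{e:XY}
\sigma(u,w)=\int_{t=0}(X\,\partial_tY-Y\,\partial_tX)\,dx .
\end{equation}
Suppose first that $F,f,G,g$ are replaced by arbitrary test functions, and $h$ by a
test function of slope less than $1$. Then $u$ and $w$ have the same Cauchy data on
the graph of $h$ as $X$ and $Y$. The current $X\partial Y-Y\partial X$ is
conserved, because $X\,PY=Y\,PX$. This gives \eqref{e:XY} in the smooth case. Both
sides are continuous under $W^{1/2}$-convergence of the four functions and uniform
convergence of $h$, with supports in a fixed compact set, since the sources
$1_{\pm(t-h)>0}PX$ and $1_{\pm(t-h)>0}PY$ then converge locally in $L^2$. So
\eqref{e:XY} holds in general.

For small $\epsilon>0$ we have $F=f$ and $G=g$ on $(-\infty,\epsilon]$. Therefore
\begin{align*}
\frac{\sigma(u,w)}{\|\psi\|_2^2}
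&=\int_\epsilon^1\big[(F-f)(G+g)'-(G-g)(F+f)'\big]\\
&=\int_\epsilon^1\big[(FG'-GF')-(fg'-gf')+(Fg-fG)'\big]\\
&=\int_{\kappa(\epsilon)}^{\epsilon}(fg'-gf')=-\int_0^1(pq'-qp')=-2 ,
\end{align*}
where the last line uses \eqref{e:turn}. Hence $u\notin H(O')$ and
$w\notin H(O)$, so Haag duality fails for $O$.

Finally let $M=\{|x_1|>|t|\}$. It has the Cauchy surface $\{t=0,\ x_1\neq0\}$,
whose complement in $\R^d$ is polar, so $H(M)=H_0$. It also has the smooth
space-like Cauchy surface $\Sigma_\kappa\cap M$, in which $B$ has polar boundary
and is therefore stable. As $O^c\subset O'$, we have
$u\in H(O)^c\setminus H(O^c)$ and $w\in H(O^c)^c\setminus H(O)$. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg.
\newblock {\em Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{Ara1} H.~Araki.
\newblock A lattice of von Neumann algebras associated with the quantum theory of
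a free Bose field. {\em J. Math. Phys.}, 4:1343--1362, 1963.

\bibitem{Ara2} H.~Araki.
\newblock Von Neumann algebras of local observables for free scalar field.
{\em J. Math. Phys.}, 5:1--13, 1964.

\bibitem{BS} A.~N. Bernal and M.~S\'anchez.
\newblock Further results on the smoothability of Cauchy hypersurfaces and Cauchy
time functions. {\em Lett. Math. Phys.}, 77:183--197, 2006.

\bibitem{BN} H.~Brezis and L.~Nirenberg.
\newblock Degree theory and BMO; Part I: Compact manifolds without boundaries.
{\em Selecta Math. (N.S.)}, 1:197--263, 1995.

\bibitem{Buc} D.~Buchholz.
\newblock The physical state space of quantum electrodynamics.
{\em Commun. Math. Phys.}, 85:49--71, 1982.

\bibitem{BR} D.~Buchholz and J.~E. Roberts.
\newblock New light on infrared problems: sectors, statistics, symmetries and
spectrum. {\em Commun. Math. Phys.}, 330:935--972, 2014.

\bibitem{Cam} P.~Camassa.
\newblock Relative Haag duality for the free field in Fock representation.
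{\em Ann. Henri Poincar\'e}, 8:1433--1459, 2007. arXiv:math-ph/0607057.

\bibitem{CHMP} H.~Casini, M.~Huerta, J.~M. Mag\'an, and D.~Pontello.
\newblock Entropic order parameters for the phases of QFT.
{\em JHEP}, 04:277, 2021.

\bibitem{CHM} S.~N. Chandler-Wilde, D.~P. Hewett, and A.~Moiola.
\newblock Sobolev spaces on non-Lipschitz subsets of $\R^n$ with application to
boundary integral equations on fractal screens.
{\em Integr. Equ. Oper. Theory}, 87:179--224, 2017.

\bibitem{Dim1} J.~Dimock.
\newblock Algebras of local observables on a manifold.
{\em Commun. Math. Phys.}, 77:219--228, 1980.

\bibitem{Dim2} J.~Dimock.
\newblock Quantized electromagnetic field on a manifold.
{\em Rev. Math. Phys.}, 4:223--233, 1992.

\bibitem{ENR} S.~El-Showk, Y.~Nakayama, and S.~Rychkov.
\newblock What Maxwell theory in $D\neq4$ teaches us about scale and conformal
invariance. {\em Nucl. Phys. B}, 848:578--593, 2011.

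\bibitem{FV} C.~J. Fewster and R.~Verch.
\newblock Dynamical locality of the free scalar field.
{\em Ann. Henri Poincar\'e}, 13:1675--1709, 2012.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda.
\newblock {\em Dirichlet Forms and Symmetric Markov Processes}. Second edition,
de Gruyter, 2011.

\bibitem{GS} S.~Galanda and L.~Sangaletti.
\newblock Haag duality in the thermal sector. arXiv:2602.20006, 2026.

\bibitem{GP} A.~Garbarz and G.~Palau.
\newblock A note on Haag duality. arXiv:2108.01257, 2021.

\bibitem{Gri} P.~Grisvard.
\newblock {\em Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{His} P.~D. Hislop.
\newblock Conformal covariance, modular structure, and duality for local algebras
in free massless quantum field theories. {\em Ann. Physics}, 185:193--230, 1988.

\bibitem{HL} P.~D. Hislop and R.~Longo.
\newblock Modular structure of the local algebras associated with the free
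massless scalar field theory. {\em Commun. Math. Phys.}, 84:71--85, 1982.

\bibitem{LRT} P.~Leyland, J.~E. Roberts, and D.~Testard.
\newblock Duality for quantum free fields. Unpublished, 1978.

\bibitem{Ver} R.~Verch.
\newblock Continuity of symplectically adjoint maps and the algebraic structure of
Hadamard vacuum representations for quantum fields on curved spacetime.
{\em Rev. Math. Phys.}, 9:635--674, 1997.

\end{thebibliography}

\end{document}
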